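\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\cbb}{\mathbb{C}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

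\title{Inertia, Self-Consistent Memory and the Scaling Laws\\ of Mode-Coupling Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mode-Coupling Theory (MCT) of the glass transition is a Generalized Langevin Equation whose memory kernel is a polynomial in the correlation function that it generates. Near a critical point, solutions are expected to relax in two steps governed by anomalous power laws, and to keep no trace of the microscopic dynamics other than one time constant. For the equation with inertia, whose solutions may oscillate, these predictions have rested on formal expansions and numerical evidence since the 1980s. We prove them for matrix-valued correlation functions, with arbitrary masses, arbitrarily weak damping, and a general regular memory kernel. The main tool is a Harnack inequality for the spectral density, which lets us continue the asymptotic laws analytically in the microscopic kernel.
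\end{abstract}

\section{Introduction}

Mode-Coupling Theory (MCT) describes the slow decay of density fluctuations in a liquid that is close to forming a glass. It was proposed in 1984 by Leutheusser \cite{Leu} and by Bengtzelius, G\"otze \& Sj\"olander \cite{BGS}, and has since become a standard point of comparison for experiments and simulations \cite{Gbook}. Its starting point is the equation for the correlation function of a Generalized Langevin Equation (GLE), closed by making the memory kernel a function of the solution. If $\Phi(t)$ is the $n\times n$ matrix of normalized correlation functions, then
\begin{equation}\label{eq:mct}
M\Phi''(t)+\nu\Phi'(t)+\Phi(t)+\int_0^t\big[K(t-t')+F^\eps(\Phi(t-t'))\big]\Phi'(t')\,\d t'=0,
\end{equation}
with $\Phi(0)=I$ and $M\Phi'(0)=0$. The polynomial $F^\eps$ is determined by the equilibrium structure of the liquid, and $\eps$ measures the distance to a critical temperature or density. The mass $M$, the friction $\nu$ and the regular kernel $K$ specify the microscopic dynamics, which is called \emph{Newtonian} when $M>0$. A simple liquid with finitely many wave numbers corresponds to diagonal matrices, and a mixture to block-diagonal ones. Writing $\wh X$ for the Laplace transform, we understand \eqref{eq:mct} in the form
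\begin{equation}\label{eq:laplace}
\wh\Phi(s)=\Big(sI+\big[k(s)+\wh{F^\eps(\Phi)}(s)\big]^{-1}\Big)^{-1},
\end{equation}
where $k(s)=Ms+\nu+\wh K(s)$ is the \emph{bare kernel}.

The central claim of the theory concerns a generic critical point. On the liquid side, $\Phi$ should first approach a plateau $f$ and then leave it:
\begin{equation}\label{eq:prediction}
\text{\emph{Prediction:}}\qquad
\Phi(t_0t)-f\approx
\begin{cases}
h\,t^{-a}, & 1\ll t\ll t_\sigma,\\
-Bh\,(t/\tau_\sigma)^{b}, & t_\sigma\ll t\ll\tau_\sigma.
\end{cases}
\end{equation}
These are the \emph{critical law} and the \emph{von Schweidler law}. Here $\sigma$ is a multiple of $\eps$, and a number $\lambda\in(0,1)$ computed from $F^0$ determines $a\in(0,1/2)$, $b>0$ and the two time scales through
\begin{equation}\label{eq:exponents}
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\lambda=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)},\qquad
t_\sigma=|\sigma|^{-\frac1{2a}},\qquad \tau_\sigma=|\sigma|^{-\frac1{2a}-\frac1{2b}}.
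\end{equation}
On each of these scales the solution should converge to a master curve. Moreover, $M$, $\nu$ and $K$ should enter only through the single number $t_0$. The laws go back to G\"otze \cite{G85}; see \cite{FFGMS,JVF} for systematic expansions. Independence of the microscopic dynamics is discussed in \cite{FGMS,FuV}, and was tested on a simulated binary mixture in \cite{GKB}.

The customary derivation has three steps:
\begin{enumerate}[(i)]
\item expand about the plateau to obtain a scalar, scale-invariant equation;
\item substitute a power law, whose transform yields \eqref{eq:exponents};
\item match this special solution to the initial transient.
\end{enumerate}
Step (iii) assumes that the transient leads to a power law. In the presence of inertia even the bound $\Phi-f=O(t^{-a})$ at $\eps=0$ is in question. The solution need not be monotone, and the nonlinear term rectifies its oscillations and feeds them into the low frequencies.

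The rigorous literature is mostly concerned with qualitative properties. Haussmann (1990) \cite{Hau} proved existence and uniqueness of solutions having the properties of correlation functions. Without inertia, G\"otze \& Sj\"ogren (1995) \cite{GS} showed that solutions are completely monotone and identified their long-time limits, and Franosch \& Voigtmann (2002) \cite{FV} extended this to mixtures. Further results on well-posedness and decay are due to Saal \cite{Saal}. For Newtonian dynamics with positive friction, Franosch (2014) \cite{Fra} proved that the long-time limit exists. We know of no proof of \eqref{eq:prediction} for the equation with inertia.

Our approach has a parallel in the linear theory. For a GLE with a \emph{prescribed} kernel, McKinley \& Nguyen \cite{MN} showed that the tail of the kernel determines the growth of the mean-squared displacement. Their idea is to express the spectral density of the solution through the transform of the kernel, and to read off the long-time behavior from low frequencies by an Abelian theorem. The counterpart of their formula is
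\begin{equation}\label{eq:spectral}
\Re\wh\Phi(i\omega)=(I+i\omega Z)^{-1}\,(\Re Z)\,\big((I+i\omega Z)^{-1}\big)^*,\qquad Z=k(i\omega)+\wh{F^\eps(\Phi)}(i\omega).
\end{equation}
This is now an implicit equation, but it preserves positivity of the spectral density, and it does so even for \emph{complex} bare kernels. The spectral density is therefore a nonnegative harmonic function along complex lines of bare kernels. Harnack's inequality compares different microscopic dynamics uniformly in $\omega$ and $\eps$, and Vitali's theorem carries asymptotic laws from one to another. Working at real frequencies, as in \cite{MN}, matters here: on the positive axis $\wh\Phi$ is dominated by the plateau term $f/s$, which contributes nothing to \eqref{eq:spectral}.

Holomorphic self-maps of half-planes have been used for other self-consistent equations, for instance in \cite{FHS,HRS}, and continuation of limits by Vitali's theorem is familiar from Lee--Yang theory. We also use a version of the sliding method \cite{BN}, and the self-improvement of reverse H\"older inequalities discovered by Gehring \cite{Geh}.

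\subsection{The class of admissible equations}

We write $|X|$ for the operator norm, $\Re X=(X+X^*)/2$ and $\Im X=(X-X^*)/2i$. Matrix inequalities refer to the positive semidefinite order.

\begin{assumption}[Microscopic dynamics]\label{a:micro}\mbox{}
\begin{enumerate}[(I)]
\item $M$, $\nu$ and $K(t)$ are real symmetric, $M\ge0$, and $K$ is locally absolutely continuous on $(0,\infty)$ with $\int_0^\infty(|K(t)|+t|K'(t)|)\,\d t<\infty$.
\item For some $\nu_0>0$ and all $\omega\in\rbb$, $\ \nu+\int_0^\infty K(t)\cos(\omega t)\,\d t\ge\nu_0I$.
\item If these data depend on $\eps$, then the bounds above are uniform, and $M$, $\nu$ and $K\in L^1$ are continuous at $\eps=0$.
\end{enumerate}
\end{assumption}

The mass need not be small, and $K$ need not be positive or monotone. The next assumption describes a generic (fold) singularity.

\begin{assumption}[Critical point]\label{a:crit}\mbox{}
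\begin{enumerate}[(I)]
\addtocounter{enumi}{3}
\item $F^\eps(X)=\sum_{d\ge1}\Vc^\eps_d(X^{\otimes d})$ is a finite sum. The linear maps $\Vc_d^\eps$ are $C^2$ in $\eps\in[-\eps_0,\eps_0]$, send real matrices to real matrices, and preserve positive semidefiniteness of complex matrices. Moreover, $\sum_{d\ge2}\Vc_d^0(I)>0$.
\item The real symmetric matrix $f$ satisfies $0\le f<I$ and $(I-f)^{-1}=I+F^0(f)$, and this equation has no other solution $f'$ with $f\le f'<I$.
\end{enumerate}
Put $\Xi=(I-f)^{1/2}$ and $\Nc^\eps(U)=\Xi\,[F^\eps(f+\Xi U\Xi)-F^0(f)]\,\Xi$. Let $\Lc$ and $Q$ be the linear and quadratic parts of $\Nc^0$.
\begin{enumerate}[(I)]
\addtocounter{enumi}{5}
\item On real symmetric matrices, the kernel of $1-\Lc$ is spanned by some $e>0$, and there is $\hat e>0$ with $\tr(\hat e\Lc U)=\tr(\hat eU)$ for all $U$. We normalize $\tr(\hat ee)=\tr(\hat ee^2)=1$.
\item $\lambda:=\tr(\hat eQ(e))\in(0,1)$, and $\sigma':=\tr\big(\hat e\,\partial_\eps\Nc^\eps(0)\big)\big|_{\eps=0}\neq0$.
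\end{enumerate}
\end{assumption}

We set $\sigma=\sigma'\eps$ and $h=\Xi e\Xi$. The functionals of MCT for mixtures are sums of terms $V^T(X\otimes X)V$ and so have the form in (IV). Condition (VI) is the Perron--Frobenius property of an irreducible $\Lc$ with spectral radius one; see \cite{GS,FV}. The simplest example is Leutheusser's model, $n=1$ and $F^\eps(X)=(4+\eps)X^2$. There $f=\lambda=1/2$, $a\approx0.395$ and $b=1$.

\subsection{Summary of Results}

We use the notation
\[
\ell X(s)=s\wh X(s),\qquad (X\star Y)(t)=\frac{\d}{\d t}\int_0^tX(t-t')Y(t')\,\d t',
\]
so that $\ell[X\star Y]=\ell X\,\ell Y$. Our main theorem is the following.

\begin{theorem}[Scaling laws and independence of the microscopic dynamics]\label{thm:main}
Suppose that Assumption~\ref{a:crit} holds. There are scalar functions $g_\pm$, a matrix function $\Psi$ and a constant $B>0$, depending only on $F$, with the following property. For all data satisfying Assumption~\ref{a:micro} there is $t_0\in(0,\infty)$ such that the solution $\Phi^\eps$ of \eqref{eq:mct} satisfies
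\begin{align}
\Phi^0(t_0t)&=f+h\,t^{-a}+o(t^{-a}) &&\text{as }t\to\infty,\label{law:crit}\\
|\sigma|^{-1/2}\big(\Phi^\eps(t_0t_\sigma r)-f\big)&\to h\,g_\pm(r)&&\text{as }\sigma\to0^\pm,\label{law:beta}\\
\Phi^\eps(t_0\tau_\sigma r)&\to\Psi(r)&&\text{as }\sigma\to0^-,\label{law:alpha}
\end{align}
locally uniformly in $r\in(0,\infty)$. The functions $g_\pm$ solve $g_\pm\star g_\pm-\lambda g_\pm^2=\pm1$, and
\[
\lim_{r\to0}r^ag_\pm(r)=1,\qquad \lim_{r\to\infty}g_+(r)=(1-\lambda)^{-1/2},\qquad\lim_{r\to\infty}r^{-b}g_-(r)=-B.
\]
The function $\Psi$ is the unique completely monotone solution of
\begin{equation}\label{eq:alpha}
(I-\ell\Psi)^{-1}=I+\ell[F^0(\Psi)],\qquad \Psi(r)=f-Bh\,r^b+o(r^b)\ \text{ as }r\to0.
\end{equation}
\end{theorem}

In Section~\ref{sec:prelim} we solve \eqref{eq:laplace} for complex bare kernels. The Harnack inequalities are proved in Section~\ref{sec:harnack}; they hold at every state, critical or not. Analytic continuation needs a set of kernels on which the laws are already established. After studying the scalar scaling equation in Section~\ref{sec:scaling}, we provide such a set in Section~\ref{sec:relax}. The continuation is carried out in Section~\ref{sec:inertia}, where we prove Theorem~\ref{thm:main}.

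The damping $\nu_0$ may be arbitrarily small, but the proof needs it to be positive. We do not treat the undamped case $\nu=K=0$, or a continuum of wave numbers.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Functions of positive type}

Let $\cbb_+=\{\Re s>0\}$ and $\|\Theta\|_\kappa=\sup_{\Re s>\kappa}|\Theta(s)|$. We denote by $\Pc$ the class of functions $X(t)=\int_\rbb e^{i\omega t}\mu(\d\omega)$, $t\ge0$, where $\mu$ is a finite measure with positive semidefinite values. We do not require $\mu$ to be even, so $X$ may be complex. The subclass with $X(0)=I$ is denoted by $\Pc_1$, and its members satisfy $|X|\le1$.

We recall the Herglotz representation \cite{GT}. A holomorphic matrix function $\Theta$ on $\cbb_+$ is the transform of some $X\in\Pc_1$ if and only if $\Re\Theta\ge0$ and $s\Theta(s)\to I$ as $s\to+\infty$. In that case $\mu$ is the vague limit of $\pi^{-1}\Re\Theta(\kappa+i\omega)\,\d\omega$ as $\kappa\downarrow0$, and $\mu(\{0\})=\lim_{s\downarrow0}s\Theta(s)$.

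\begin{lemma}\label{lem:lip}
$F^\eps$ maps $\Pc_1$ into $\Pc$. There is a constant $L_F$, independent of $\eps$ and of $\kappa\ge0$, such that
\[
\big\|\wh{F^\eps(X)}-\wh{F^\eps(Y)}\big\|_\kappa\le L_F\|\wh X-\wh Y\|_\kappa,\qquad X,Y\in\Pc_1.
\]
\end{lemma}
\begin{proof}
Tensor products and positive maps preserve the form of the representation, which gives the first claim. For the second, write
\begin{equation}\label{eq:telescope}
X^{\otimes d}-Y^{\otimes d}=\sum_{j=1}^dX^{\otimes(j-1)}\otimes(X-Y)\otimes Y^{\otimes(d-j)}.
\end{equation}
Each entry of $X$ or $Y$ is the Fourier transform of a complex measure of total variation at most one. Multiplication by such a function replaces a Laplace transform by an integral of its vertical translates against that measure, and so does not increase $\|\cdot\|_\kappa$.
\end{proof}

\subsection{Solutions for complex bare kernels}

From now on, a \emph{bare kernel} is any holomorphic matrix function $k$ on $\cbb_+$ with $\Re k\ge\nu_0I$ for some $\nu_0>0$. Under Assumption~\ref{a:micro}, the functions $\nu+\wh K$ and $Ms+\nu+\wh K$ are bare kernels, by the minimum principle for bounded harmonic functions.

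\begin{proposition}\label{prop:exist}
For every bare kernel $k$, Equation \eqref{eq:laplace} has a unique solution $\Phi_k=\Phi_k^\eps$ in $\Pc_1$. It is real symmetric if $k(s)$ is real symmetric for $s>0$. Furthermore:
\begin{enumerate}[(a)]
\item If $k_z(s)$ is holomorphic in $z$, with $\nu_0$ locally uniform, then $\wh\Phi_{k_z}(s)$ is holomorphic in $z$.
\item $\Phi_k^\eps\to\Phi_k^0$ uniformly on bounded time intervals as $\eps\to0$.
\item For $\rho>0$, the solution for the kernel $\rho k(\rho s)$ is $\Phi_k(t/\rho)$.
\end{enumerate}
\end{proposition}
\begin{proof}
If $Z$ is holomorphic and $\Re Z\ge\nu_0I$, put $\Theta_Z=(sI+Z^{-1})^{-1}$ and $\Pi_Z=I-s\Theta_Z=(I+sZ)^{-1}$. Inversion preserves positivity of the real part, so $\Re\Theta_Z\ge0$. Since $s\Pi_Z=(s^{-1}I+Z)^{-1}$, we have
\begin{equation}\label{eq:resolvent}
|s\Pi_Z(s)|\le\nu_0^{-1},\qquad \Theta_Z-\Theta_{Z'}=\Pi_Z\,(Z-Z')\,\Pi_{Z'}.
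\end{equation}
In particular $\Theta_Z$ is the transform of a function in $\Pc_1$. Taking $Z=k+\wh{F^\eps(X)}$ defines a map $X\mapsto\Tc X$ of $\Pc_1$ into itself. By \eqref{eq:resolvent} and Lemma~\ref{lem:lip}, its Lipschitz constant for $\|\cdot\|_\kappa$ is at most $L_F/(\nu_0\kappa)^2$, which is less than one for large $\kappa$. This proves uniqueness.

The transforms of the iterates $\Tc^jI$ converge for $\Re s>\kappa$, and they are bounded by $1/\Re s$. By Vitali's theorem they converge on $\cbb_+$. The limit inherits the nonnegative real part and the first bound in \eqref{eq:resolvent}, so it is the transform of a fixed point in $\Pc_1$. Real symmetry is preserved by the iteration.

For (a), note that the Post--Widder formula expresses $X(t)$ as a bounded limit of multiples of derivatives of $\wh X$. Thus holomorphy in $z$ passes from the transform of an iterate to its values, from there to the transform of the next iterate, and finally to the limit. For (b), the contraction gives $\|\wh\Phi^\eps_k-\wh\Phi^0_k\|_\kappa=O(|\eps|)$. The spectral measures, which all have mass $I$, therefore converge weakly, and L\'evy's continuity theorem applies. Part (c) follows by substitution.
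\end{proof}

\subsection{Relaxational kernels}

We call a bare kernel \emph{rational} if
\begin{equation}\label{eq:rational}
k(s)=\tau+\sum_{j=1}^J\frac{c_j}{s+\xi_j}
\end{equation}
with $\xi_j>0$ and real symmetric $\tau,c_j$. Necessarily $\tau\ge\nu_0I$. We call it \emph{relaxational} if in addition all $c_j\ge0$. A real symmetric function is \emph{completely monotone} if it equals $\int_{[0,\infty)}e^{-\xi t}\varrho(\d\xi)$ for a positive semidefinite measure $\varrho$. The next lemma adapts \cite{GS,FV}.

\begin{lemma}\label{lem:cm}
If $k$ is relaxational, then $\Phi_k^\eps$ is completely monotone, $|(\Phi_k^\eps)'|\le\nu_0^{-1}$, and $\Phi_k^0(t)\to f$ as $t\to\infty$.
\end{lemma}
\begin{proof}
A real symmetric $X\in\Pc$ is completely monotone exactly when $\wh X$ extends holomorphically to $\cbb\setminus(-\infty,0]$ with $\Im\wh X\le0$ for $\Im s>0$ \cite{SSV}. If $X$ is completely monotone, so is $F^\eps(X)$. For $\Im s>0$, the matrix $Z=k+\wh{F^\eps(X)}$ then has $\Im Z\le0$. It is invertible, because $\Re(e^{i\varphi}Z)\ge\tau\cos\varphi$ with $\varphi=\frac12\arg s$. Hence $\Im(sI+Z^{-1})>0$, and $\Tc X$ is completely monotone. This property passes to the limit of the iteration. Next, $|\Phi'(t)|\le|\Phi'(0^+)|=\lim_{s\to\infty}|s\Pi_Z(s)|\le\nu_0^{-1}$.

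Let $\eps=0$. Sending $s\downarrow0$ gives $(\Tc X)(\infty)=I-(I+F^0(X(\infty)))^{-1}$, which is an increasing function of $X(\infty)\ge0$. By induction all iterates are bounded below by $f$. Thus $\Phi(\infty)\ge f$, and $\Phi(\infty)$ solves the equation in (V). It must equal $f$.
\end{proof}

\subsection{The product $\star$}

Let $\D=t\,\d/\d t$. Suppose that $X$, $Y$ and the $\D$-derivatives that occur below are $O(t^{-\beta})$ at the origin, for some $\beta<1$. Rescaling the convolution to the unit interval and differentiating gives
\begin{equation}\label{eq:star}
(X\star Y)(t)=\int_0^1\Big[(X+\D X)(t-tp)\,Y(tp)+X(t-tp)\,\D Y(tp)\Big]\d p,
\end{equation}
as well as $\D(X\star Y)=\D X\star Y+X\star\D Y$. Consequently, if $|X|+|\D X|\le A_1(t/t')^\beta$ and $|Y|+|\D Y|\le A_2(t/t')^\beta$ at every $t'\le t$, then
\begin{equation}\label{eq:starbound}
|(X\star Y)(t)|\le C_\beta A_1A_2.
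\end{equation}
For $x,x'>-1/2$, the Abelian identity $\ell[t^x]=\Gamma(1+x)s^{-x}$ gives
\begin{equation}\label{eq:powers}
t^x\star t^{x'}=\gamma(x,x')\,t^{x+x'},\qquad\gamma(x,x')=\frac{\Gamma(1+x)\Gamma(1+x')}{\Gamma(1+x+x')}.
\end{equation}
By strict log-convexity of $\Gamma$, the function $\gamma(x,\cdot)$ is strictly increasing if $x<0$ and strictly decreasing if $x>0$.

\section{Harnack Inequalities for the Spectral Density}\label{sec:harnack}

The constants in this section depend only on $\nu_0$ and $L_F$. In particular, they stay bounded at the critical point. We start with bounded changes of the bare kernel.

\begin{lemma}\label{lem:harnack}
Suppose that $\Re k\ge\nu_0I$ and $\|\tilde k-k\|_0\le\delta\nu_0$, where $0<\delta\le1/2$. Then, on $\cbb_+$,
\[
\tfrac13\Re\wh\Phi_k\le\Re\wh\Phi_{\tilde k}\le3\Re\wh\Phi_k,\qquad|\wh\Phi_{\tilde k}-\wh\Phi_k|\le8\delta\,|\Re\wh\Phi_k|.
\]
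\end{lemma}
\begin{proof}
For $|z|<1$, the kernel $k_z=k+z(\tilde k-k)/\delta$ satisfies $\Re k_z\ge(1-|z|)\nu_0I$. Fix $s\in\cbb_+$ and $v\in\cbb^n$. By Proposition~\ref{prop:exist}, $\chi(z)=v^*\wh\Phi_{k_z}(s)v$ is holomorphic in the unit disk, with nonnegative real part. The inequalities of Harnack and Carath\'eodory state that
\[
\frac{1-|z|}{1+|z|}\Re\chi(0)\le\Re\chi(z)\le\frac{1+|z|}{1-|z|}\Re\chi(0),\qquad|\chi(z)-\chi(0)|\le\frac{2|z|}{1-|z|}\Re\chi(0).
\]
Take $z=\delta$, and recall that the norm of a matrix is at most twice its numerical radius.
\end{proof}

A change of mass is an unbounded perturbation, and a complex mass destroys positivity. We get around this by showing that the effect of a high-frequency perturbation can be reproduced by a bounded one.

\begin{lemma}\label{lem:mass}
There are $\delta_0,C>0$ with the following property. Let $k$ and $\tilde k=k+q_0+s^2q_1$ both have real part at least $\nu_0I$, where $q_0,q_1$ are holomorphic and $\|q_0\|_0+\|q_1\|_0\le\delta\le\delta_0$. Then, pointwise on $\cbb_+$,
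\[
|\wh\Phi_{\tilde k}-\wh\Phi_k|\le C\big(\delta\,|\Re\wh\Phi_k|+|q_1|\big),\qquad\Re\wh\Phi_{\tilde k}\ge\tfrac13\Re\wh\Phi_k-C|q_1|I.
\]
\end{lemma}
\begin{proof}
Assume $\delta_0\le\nu_0/2$. Let $m=F^\eps(\Phi_{\tilde k})$, and define $X\in\Pc_1$ by $\wh X=\Theta_{k+q_0+\wh m}$. Since $\wh\Phi_{\tilde k}=\Theta_{\tilde k+\wh m}$, it follows from \eqref{eq:resolvent} that
\begin{equation}\label{eq:mass1}
|\wh\Phi_{\tilde k}-\wh X|\le2\nu_0^{-2}|q_1|.
\end{equation}
On the other hand, $X$ solves \eqref{eq:laplace} exactly for the kernel
\[
k^\sharp=k+q_0+\wh{F^\eps(\Phi_{\tilde k})}-\wh{F^\eps(X)}.
\]
By Lemma~\ref{lem:lip} and \eqref{eq:mass1}, $\|k^\sharp-k\|_0\le(1+2L_F\nu_0^{-2})\delta$, which is at most $\nu_0/2$ if $\delta_0$ is small. Therefore $X=\Phi_{k^\sharp}$. Apply Lemma~\ref{lem:harnack} to $k$ and $k^\sharp$, and add \eqref{eq:mass1}.
\end{proof}

\section{The Scaling Equation}\label{sec:scaling}

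For scalar functions, put $\Ec(g_1,g_2)=g_1\star g_2-\lambda g_1g_2$ and $\Ec[g]=\Ec(g,g)$. By \eqref{eq:exponents} and \eqref{eq:powers}, the two decreasing functions
\[
u_{-a}(r)=r^{-a},\qquad u_b(r)=-r^b
\]
satisfy $\Ec[u_x]=0$. In this section we show that they describe the large-$r$ behavior of other solutions.

Fix $\alpha\in(a,1/2)$. Let $\Cc$ be the class of real functions $g$ on $(0,\infty)$ such that $-g'$ is completely monotone and $r^\alpha g(r)$ is bounded on $(0,1]$. These functions are real-analytic, and $g'<0$ everywhere unless $g$ is constant. Monotonicity of $g'$ and $g''$ gives
\begin{equation}\label{eq:derivs}
|\D g(r)|+|\D^2g(r)|\le C\,|g(r/4)-g(r/2)|.
\end{equation}
We will often use the following compactness property. If $g_j\in\Cc$ and $r^\alpha|g_j|\le L$ on $(0,1]$, then $|g_j|\le CLr$ on $[1,\infty)$ by convexity. Since the derivatives are completely monotone up to sign, a subsequence converges locally uniformly, with all derivatives, to some $g\in\Cc$; see \cite{SSV}. Along this subsequence $\Ec[g_j]\to\Ec[g]$ pointwise, by \eqref{eq:star}, \eqref{eq:derivs} and dominated convergence.

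\begin{lemma}\label{lem:touch}
Let $g_1\ge g_2$ be non-increasing, integrable and locally Lipschitz on $(0,r]$, and $C^1$ near $[r/2,r]$. If $g_1(r)=g_2(r)$, then
\[
\Ec[g_1](r)-\Ec[g_2](r)=\int_0^r(g_1+g_2)'(r-p)\,(g_1-g_2)(p)\,\d p\le0.
\]
\end{lemma}
\begin{proof}
Let $S=g_1+g_2$ and $H=g_1-g_2$. Since $H(r)=0$, the left-hand side equals $(S\star H)(r)$. Splitting the convolution at $r/2$, we get
\[
(S\star H)(r)=S(r/2)H(r/2)+\int_0^{r/2}S'(r-p)H(p)\,\d p+\int_0^{r/2}H'(r-p)S(p)\,\d p.
\]
Integrate the last term by parts. The boundary term at $r/2$ cancels the first term. The one at zero vanishes, because $H(r-p)=O(p)$ and $pS(p)\to0$.
\end{proof}

Fix $\mu\in(0,\min\{a,b,1/2-a\})$ and put $\zeta_R(r)=r^{-\mu}+(r/R)^\mu$. The point of the next lemma is that its constants do not depend on $R$.

\begin{lemma}\label{lem:barrier}
Let $x\in\{-a,b\}$. There is $\theta_0\in(0,1/10]$ such that, for all $\theta\in(0,\theta_0]$ and $L\ge1$, there are $\Lambda>2$ and $c_1>0$ with the following property. Suppose that $g\in\Cc$, $R\ge1$, and $|\Ec[g]|\le c_1r^{2x}\zeta_R$ on $[1,R]$.
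\begin{enumerate}[(a)]
\item If $g\ge u_x-\theta r^x$ on $[1,\Lambda]$, then $g\ge u_x-4\theta r^x$ on $[1,R]$.
\item If $g\le u_x+\theta r^x$ on $[1,\Lambda]$ and $\int_0^1\max(g,0)\,\d r\le L$, then $g\le u_x+4\theta r^x$ on $[1,R]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $R>\Lambda$. With the upper sign for (b) and the lower sign for (a), define
\[
w=u_x\pm\theta(3r^x+\psi),\qquad\psi(r)=-r^{x-\mu}+R^{-\mu}r^{x+\mu}.
\]
On $[1,R]$ we have $2\theta r^x\le\pm(w-u_x)\le4\theta r^x$, and $w$ is decreasing there if $\theta_0$ is small. Since $\gamma(x,x)=\lambda$, the monotonicity of $\gamma(x,\cdot)$ yields $\Ec(u_x,\psi)\ge c_2r^{2x}\zeta_R$, where $c_2>0$ does not depend on $R$. Also $|\Ec[\psi]|\le Cr^{2x}\zeta_R^2\le2Cr^{2x}\zeta_R$ on $[1,R]$. As $u_x\pm3\theta r^x=(1+O(\theta))u_x$, bilinearity gives, for small $\theta_0$,
\[
\pm\Ec[w]\ge c_2\theta\,r^{2x}\zeta_R\quad\text{on }[1,R].
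\]

Let $W=w$ on $[1,\infty)$. On $(0,1)$, let $W=w(1)$ in case (a) and $W=\max(g,w(1))$ in case (b). Then $W$ is continuous and non-increasing on $(0,R]$. Moreover $\pm(W-g)\ge0$ on $(0,\Lambda]$, with strict inequality on $[1,\Lambda]$. For $2<r\le R$,
\[
|\Ec[W](r)-\Ec[w](r)|=2\Big|\int_0^1w'(r-p)(W-w)(p)\,\d p\Big|\le CLr^{x-1}\le CLr^{-1/2}r^{2x}\zeta_R.
\]
Choose $c_1=c_2\theta/3$, and choose $\Lambda$ with $CL\Lambda^{-1/2}\le c_1$. Then $\pm(\Ec[W]-\Ec[g])>0$ on $[\Lambda,R]$. By Lemma~\ref{lem:touch}, there can be no first point in $(\Lambda,R]$ at which $W=g$.
\end{proof}

\begin{proposition}\label{prop:liouville}
Let $g\in\Cc$. Suppose that either
\begin{enumerate}[(i)]
\item $\Ec[g]=0$, $g\ge0$, $g\not\equiv0$ and $x=-a$; or
\item $\Ec[g]=-1$ and $x=b$.
\end{enumerate}
Then $g(r)/u_x(r)$ converges to a limit in $(0,\infty)$ as $r\to\infty$.
\end{proposition}
\begin{proof}
If $\Ec[g]$ is constant and $g(\infty)$ is finite, then letting $\rho\to\infty$ in $g(\rho\,\cdot)$ shows that
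\begin{equation}\label{eq:limit}
(1-\lambda)\,g(\infty)^2=\Ec[g].
\end{equation}
Hence $g$ decreases strictly to $0$ in case (i), and to $-\infty$ in case (ii).

We apply Lemma~\ref{lem:barrier}, with $\theta=\theta_0$, $L=1$ and arbitrary $R$, to $g(\rho r)/\eta$. Its hypothesis on $\Ec$ always holds in case (i), and holds for $\eta^{-2}\le c_1$ in case (ii). For part (b), fix such an $\eta$ and take $\rho$ large. For part (a), take $\rho=1$, with $\eta$ small in case (i) and large in case (ii). It follows that $g/u_x$ lies between two positive constants for large $r$.

Let $B_0=\limsup_{r\to\infty}g(r)/u_x(r)$, attained along $\rho_j\to\infty$, and put $g_j(r)=g(\rho_jr)/(B_0\rho_j^x)$. Since $\alpha+x>0$, the functions $r^\alpha g_j$ are uniformly bounded on $(0,1]$. A subsequence therefore converges to some $g_*\in\Cc$ with $\Ec[g_*]=0$. We have $g_*/u_x\le1$, with equality at $r=1$. Since $(g_*+u_x)'<0$, Lemma~\ref{lem:touch} forces $g_*=u_x$ on $(0,1]$, and then everywhere by analyticity.

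Thus, for each $\theta\le\theta_0$, both parts of Lemma~\ref{lem:barrier} apply to some $g_j$, with $R$ arbitrary. They give $|g/(B_0u_x)-1|\le4\theta$ on $[\rho_j,\infty)$.
\end{proof}

\section{Asymptotic Analysis for Relaxational Kernels}\label{sec:relax}

Throughout this section $k$ is a fixed relaxational kernel. Constants may depend on $k$, $F$ and $\alpha$, but not on $\eps$ or $t$.

\subsection{Reduction to the scaling equation}

Let $U=U^\eps=\Xi^{-1}(\Phi_k^\eps-f)\Xi^{-1}$ and $N=\Nc^\eps(U)$. By (V), Equation \eqref{eq:laplace} is equivalent to
\begin{equation}\label{eq:Ulaplace}
\ell U-\ell N+\ell N\,\ell U=s\,\Xi k\Xi\,(I-\ell U).
\end{equation}
With $K_0(t)=\sum_j\Xi c_j\Xi\,e^{-\xi_jt}$, this reads
\begin{equation}\label{eq:Utime}
(1-\Lc)U=(N-\Lc U)-N\star U-U_1,\qquad U_1:=\Xi\tau\Xi\,U'+K_0*U'.
\end{equation}
We introduce the critical component of $U$ and its local size,
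\[
G(t)=\tr(\hat eU(t)),\qquad A(t)=\sup_{0<t'\le t}(t'/t)^\alpha|U(t')|.
\]
By Lemma~\ref{lem:cm}, $G\in\Cc$, and \eqref{eq:derivs} holds for $U$. Hence $|\D^jU|\le CA$ for $j=0,1,2$. Since $U(0)=I$ and $|U'|$ is bounded and non-increasing, we also have
\begin{equation}\label{eq:A}
c(1+t)^{-\alpha}\le A(t)\le C,\qquad A(\rho t)\le C\max(\rho^{-\alpha},\rho)\,A(t)\quad(\rho>0).
\end{equation}

\begin{lemma}\label{lem:reduce}
For all $t>0$,
\[
|U-eG|\le C(A^2+|\eps|),\qquad|\Ec[G]-\sigma|\le C(A+|\eps|)(A^2+|\eps|).
\]
\end{lemma}
\begin{proof}
We write $X\prec Y$ for $|X|+|\D X|\le CY$. We first check that $U_1\prec A^3$. For $t\le1$ this holds because $U'$ and $\D U'$ are bounded, $U''$ is integrable, and $A\ge c$. For $t\ge1$, split the convolutions in $K_0*U'$ and in $(K_0*U')'=K_0U'(0)+K_0*U''$ at $t/2$. This gives $U_1\prec A/t+e^{-ct}$, which suffices by \eqref{eq:A} because $2\alpha<1$.

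By Taylor's formula, $N-\Lc U\prec A^2+|\eps|$, and $|\D^jN|\le C(A+|\eps|)$ for $j\le2$. By \eqref{eq:starbound} and \eqref{eq:A}, $N\star U\prec A^2+|\eps|$. Now $Y=U-eG$ lies in the hyperplane $\tr(\hat eY)=0$, on which $1-\Lc$ is injective. Since $(1-\Lc)Y=(1-\Lc)U$, Equation \eqref{eq:Utime} gives $Y\prec A^2+|\eps|$. This contains the first claim.

It follows that $N-eG=\Lc Y+(N-\Lc U)\prec A^2+|\eps|$. Using \eqref{eq:starbound} with $\beta=2\alpha$, we find
\[
N\star U-e^2\,G\star G=(N-eG)\star U+eG\star Y=O\big(A(A^2+|\eps|)\big).
\]
Also, $\tr(\hat e(N-\Lc U))=\sigma+\lambda G^2+O(A^3+|\eps|A+\eps^2)$. Multiply \eqref{eq:Utime} by $\hat e$ and take the trace. The left-hand side vanishes, and we obtain the second claim.
\end{proof}

Combining Lemma~\ref{lem:reduce} with \eqref{eq:A} and the compactness property of $\Cc$ gives the following.

\begin{corollary}\label{cor:compact}
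Suppose that $\eta_j\to0$, $\sigma'\eps_j/\eta_j^2\to\bar\sigma\in\rbb$, and $A^{\eps_j}(T_j)\le C\eta_j$. Then a subsequence of $U^{\eps_j}(T_jr)/\eta_j$ converges locally uniformly on $(0,\infty)$ to $eg(r)$, where $g\in\Cc$ and $\Ec[g]=\bar\sigma$.
\end{corollary}

We next show that a power law, once it holds on one scale, persists with nearly the same amplitude.

\begin{lemma}\label{lem:propagate}
Let $x\in\{-a,b\}$, $\theta\in(0,\theta_0]$ and $L\ge1$. There are $\Lambda,c>0$ with the following property. Let $T,\eta>0$, $R\ge1$ and $v(r)=\eta r^x$. Suppose that $A(T)\le L\eta$, that $v\le c$ and $|\eps|\le cv^2$ on $[1,R]$, and that $|G(Tr)-\eta u_x(r)|\le\theta v(r)$ on $[1,\Lambda]$. Then
\[
|U(Tr)-\eta u_x(r)\,e|\le5\theta|e|\,v(r)\quad\text{on }[1,R].
\]
\end{lemma}
\begin{proof}
Let $R'\le R$ be maximal such that $|U(Tr)|\le(L+2|e|)v(r)$ on $[1,R']$. Since $\alpha+x>0$, the same bound holds for $A(Tr)$. By Lemma~\ref{lem:reduce}, the function $g(r)=G(Tr)/\eta$ satisfies
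\[
|\Ec[g]|\le C_L\,r^{2x}\big(v+|\eps|/v^2\big)\le2C_L\,c\,r^{2x}\zeta_{R'}\quad\text{on }[1,R'].
\]
In the last step we used that $v$ and $|\eps|/v^2$ are multiples of powers of $r$, with exponents of modulus at least $\mu$, and that both are bounded by $c$. In addition, $\int_0^1|g|\le CL$.

For suitable $\Lambda$ and small $c$, Lemma~\ref{lem:barrier} gives $|g-u_x|\le4\theta r^x$ on $[1,R']$. Since $|U-eG|(Tr)\le C_Lc\,v(r)$, the claimed estimate holds on $[1,R']$ if $c$ is small. It implies $|U(Tr)|\le2|e|v(r)$ there, so $R'=R$ by continuity.
\end{proof}

To produce a first such scale, we must exclude decay that is too fast.

\begin{lemma}\label{lem:gehring}
Let $\eps=0$. For some $\alpha\in(a,1/2)$, the function $t^\alpha|U(t)|$ is unbounded.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cm}, $U$ decreases to zero. Hence $U\ge0$ and $|N|\le C|U|\le C'G$. Moreover $N-\Lc U\ge0$ by (IV). Pairing \eqref{eq:Ulaplace} with $\hat e$ therefore gives $(\ell G(s))^2\ge cs$ for small $s>0$.

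Suppose that $t^\alpha|U|$ is bounded for every $\alpha\in(a,1/2)$. Lemma~\ref{lem:reduce}, applied with some $\alpha>1/3$, shows that $\Ec[G]$ is integrable. Thus, for small $s$,
\[
\lambda\,\ell[G^2]=(\ell G)^2+O(s)\le C(\ell G)^2.
\]
Put $H(t)=\int_0^tG^2$ and $s=\kappa/t$ with $\kappa\le1$. Then $\ell[G^2](s)\ge\kappa H(t)/(3t)$, while $\ell G(s)\le\kappa(H(t)/t)^{1/2}+G(t)$. Fixing $\kappa$ small, we obtain $tH'(t)=tG(t)^2\ge cH(t)$ for large $t$. It follows that $H(t)\ge c't^c$, and so $G(t)^2\ge c''t^{c-1}$. This contradicts the supposition when $\alpha$ is close to $1/2$.
\end{proof}

\subsection{The scaling laws}

\begin{proposition}\label{prop:relax}
There are $g_\pm$, $B$ and $\Psi$ as described in Theorem~\ref{thm:main} such that \eqref{law:crit}--\eqref{law:alpha} hold for every relaxational kernel, with some $t_0=t_0(k)>0$. Moreover, for each $\theta>0$ there are $T_\theta,c_\theta>0$ such that, for $|\eps|\le c_\theta$,
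\begin{align}
|U^\eps(t_0t)-e\,t^{-a}|&\le\theta\,t^{-a}&&\text{if }\ T_\theta\le t\le c_\theta t_\sigma,\label{eq:window1}\\
|U^\eps(t_0t)+Be\,(t/\tau_\sigma)^b|&\le\theta\,(t/\tau_\sigma)^b&&\text{if }\ \sigma<0\ \text{ and }\ T_\theta t_\sigma\le t\le c_\theta\tau_\sigma.\label{eq:window2}
\end{align}
Here $t_\sigma=\infty$ when $\eps=0$.
\end{proposition}
\begin{proof}
\emph{Step 1: the critical law.} Fix $\alpha$ as in Lemma~\ref{lem:gehring}, and first let $\eps=0$. There are $T_j\to\infty$ with $A(T_j)=|U(T_j)|=:\eta_j\to0$. By Corollary~\ref{cor:compact}, we may assume that $U(T_jr)/\eta_j\to eg(r)$, where $\Ec[g]=0$, $g\ge0$ and $g(1)=1/|e|$. Proposition~\ref{prop:liouville} gives $r^ag(r)\to B_0\in(0,\infty)$.

For $\rho\ge1$, put $T=\rho T_j$ and $\eta=B_0\eta_j\rho^{-a}$. Since $g\le Cr^{-a}$ on $[1,\infty)$, there is $L$, independent of $\rho$, with $\limsup_jA(T)/\eta<L$. Given $\theta\le\theta_0$, take $\Lambda$ and $c$ from Lemma~\ref{lem:propagate} with $x=-a$. Choose first $\rho$ and then $j$ so large that $\eta\le c$ and the hypotheses on $A$ and $G$ hold strictly. By Proposition~\ref{prop:exist}(b), they remain true for small $|\eps|$. With $\kappa_\theta=\eta T^a$, we conclude that
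\[
|t^aU^\eps(t)-\kappa_\theta e|\le5\theta|e|\kappa_\theta\qquad\text{whenever }t\ge T\text{ and }|\eps|\le c\,\kappa_\theta^2\,t^{-2a}.
\]
Taking $\eps=0$ and letting $\theta\to0$ shows that $\kappa_\theta$ has a limit in $(0,\infty)$, which we call $t_0^a$. After renaming $\theta$, we obtain \eqref{law:crit} and \eqref{eq:window1}.

\emph{Step 2: the first scaling law.} By \eqref{eq:window1}, \eqref{eq:A} and $\alpha>a$,
\begin{equation}\label{eq:Abeta}
A(t_0t_\sigma)\le C|\sigma|^{1/2}.
\end{equation}
Hence Corollary~\ref{cor:compact} applies to $|\sigma|^{-1/2}U^\eps(t_0t_\sigma r)$ as $\sigma\to0^\pm$. Each limit point is of the form $eg$ with $\Ec[g]=\pm1$, and $r^ag(r)\to1$ as $r\to0$ by \eqref{eq:window1}.

Let $g_1,g_2\in\Cc$ be two such solutions with the same sign, and let $\rho>1$. Then $g_1(r/\rho)$ solves the same equation and exceeds $g_2(r)$ for small $r$. At a first point of equality, the integral in Lemma~\ref{lem:touch} would be strictly negative, which is impossible. Letting $\rho\downarrow1$ gives $g_1\ge g_2$, so $g_1=g_2$ by symmetry. This defines $g_\pm$ independently of $k$ and proves \eqref{law:beta}.

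In the same way $g_+>\frac12r^{-a}$, so \eqref{eq:limit} gives $g_+(\infty)=(1-\lambda)^{-1/2}$. Proposition~\ref{prop:liouville} gives $r^{-b}g_-(r)\to-B$ for some $B\in(0,\infty)$.

\emph{Step 3: the von Schweidler law.} Let $\sigma<0$. For $\rho\ge1$, put $T=\rho t_0t_\sigma$ and $\eta=B|\sigma|^{1/2}\rho^b$. By \eqref{eq:Abeta} and Step 2, $\limsup_{\sigma\to0}A(T)/\eta$ is bounded independently of $\rho$. Given $\theta$, choose $\rho$ large and then $|\eps|$ small. Since $|\eps|/\eta^2=(|\sigma'|B^2\rho^{2b})^{-1}$, Lemma~\ref{lem:propagate} applies with $x=b$ and $\eta R^b=c$. This gives \eqref{eq:window2}, because $|\sigma|^{1/2}(t/t_\sigma)^b=(t/\tau_\sigma)^b$.

\emph{Step 4: the second scaling law.} The functions $\Phi^\eps(t_0\tau_\sigma r)$ are completely monotone and uniformly bounded, so they have locally uniform limit points as $\sigma\to0^-$. Each limit point is completely monotone, and it satisfies \eqref{eq:alpha} by \eqref{eq:laplace} and \eqref{eq:window2}. It remains to prove uniqueness.

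Let $\Psi_0$ and $\Psi_2$ be two completely monotone solutions. Put $\Psi_1=\Psi_0(\cdot/\rho)$ with $\rho>1$, and $H=\Psi_1-\Psi_2$. Then $\Psi_1$ satisfies the first equation in \eqref{eq:alpha}, and
\[
s^b\,\ell H(s)\to B\,\Gamma(1+b)(1-\rho^{-b})\,h>0\quad\text{as }s\to\infty.
\]
Suppose that $s_*>0$ is the largest point at which $\wh H$ is not positive definite. Let $\varrho_1,\varrho_2$ be the representing measures of $\Psi_1,\Psi_2$. Since $\varrho_i((0,\infty))=f-\Psi_i(\infty)>0$, there is a compact interval $J_0\subset(0,\infty)$ with $\varrho_i(J_0)>0$ for $i=1,2$.

By \eqref{eq:telescope}, the transform of $\Psi_1^{\otimes d}-\Psi_2^{\otimes d}$ at $s_*$ is a sum of integrals of tensor products of $\wh H(s_*+\xi_1+\dots+\xi_{d-1})$ with $d-1$ factors $\varrho_i(\d\xi_l)$. These are positive semidefinite. For $d\ge2$, the part with all $\xi_l\in J_0$ is positive definite. Condition (IV) now gives $\ell[F^0(\Psi_1)](s_*)>\ell[F^0(\Psi_2)](s_*)$. By \eqref{eq:alpha}, $\ell H(s_*)>0$, a contradiction.

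Thus $\ell\Psi_0(\rho s)\ge\ell\Psi_2(s)$ for all $s>0$. Let $\rho\downarrow1$ and exchange the two solutions to get $\Psi_0=\Psi_2$.
\end{proof}

By Proposition~\ref{prop:exist}(c), some positive multiple $k_*$ of $I$ has $t_0(k_*)=1$. We use $\Phi_*^\eps=\Phi^\eps_{k_*}$ as a reference solution. To treat all time ranges at once, we introduce the envelope
\[
y_\eps(t)=t^{-a}(1+t/t_\sigma)^{a+b_\eps},\qquad b_\eps=\begin{cases}b,&\sigma<0,\\2,&\sigma\ge0.\end{cases}
\]
It satisfies
\begin{equation}\label{eq:y}
y_\eps(\rho t)\le\max(\rho^{-a},\rho^{b_\eps})\,y_\eps(t)\qquad(\rho>0).
\end{equation}
Note that $y_\eps(t_\sigma)$ is comparable to $|\sigma|^{1/2}$, and that $y_\eps(\tau_\sigma)$ is comparable to $1$ when $\sigma<0$. In joint limits below, the value $\eps=0$ is allowed.

\begin{corollary}\label{cor:uniform}
Let $k$ be relaxational. For small $|\eps|$, we have $|\Phi_k^\eps(t)-f|\le Cy_\eps(t)$ for all $t>0$. Furthermore, $\Phi_k^\eps(t_0t)-\Phi_*^\eps(t)=o(y_\eps(t))$ as $\eps\to0$ and $t\to\infty$.
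\end{corollary}
\begin{proof}
Use \eqref{eq:window1} and \eqref{eq:window2} with $\theta=1$. Between these two windows, and beyond the first one if $\sigma>0$, use \eqref{eq:Abeta} and \eqref{eq:A}. In the remaining ranges $y_\eps$ is bounded below. This proves the bound.

For the second claim, consider a sequence along which $\sigma$ has a fixed sign or vanishes, and along which $t/t_\sigma$ and $t/\tau_\sigma$ converge in $[0,\infty]$. If $t/t_\sigma$ stays bounded, use \eqref{eq:window1} or \eqref{law:beta}. Suppose that $t/t_\sigma\to\infty$. If $\sigma>0$, both solutions differ from $f$ by $O(|\sigma|^{1/2}t/t_\sigma)=o(y_\eps(t))$. If $\sigma<0$, use \eqref{eq:window2} when $t/\tau_\sigma\to0$, use \eqref{law:alpha} when the limit is positive and finite, and note that otherwise $y_\eps(t)\to\infty$.
\end{proof}

\section{Asymptotic Analysis with Inertia}\label{sec:inertia}

We now transfer these results to solutions that are not monotone. In this section $|\eps|$ is small, and constants do not depend on $\eps$ or $s$.

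\subsection{Comparison with the reference solution}

By Corollary~\ref{cor:uniform} and \eqref{eq:y},
\begin{equation}\label{eq:refbound}
|\ell\Phi_*^\eps(s)-f|\le Cy_\eps(1/|s|)\qquad\text{for }|\arg s|\le\pi/4.
\end{equation}
The estimates of Section~\ref{sec:harnack} instead produce the quantity
\[
P(s)=|s|\,|\Re\wh\Phi_*^\eps(s)|+|s|^a.
\]
On the positive axis $P$ includes the plateau and is much larger than $y_\eps(1/s)$. On the imaginary axis it has the right size, and for holomorphic functions this is enough.

\begin{lemma}\label{lem:envelope}
If $\Theta$ is holomorphic and $|\Theta|\le P$ on $\cbb_+$, then $|\Theta(s)|\le Cy_\eps(1/|s|)$ on $\cbb_+$.
\end{lemma}
\begin{proof}
Write $\Phi_*^\eps(t)=\int e^{-\xi t}\varrho(\d\xi)$. Then $P\le C+|s|^a$, and $P$ extends continuously to $i\rbb\setminus\{0\}$. For $\omega>0$,
\begin{align*}
\omega\Re\wh\Phi_*^\eps(\pm i\omega)=\int\frac{\omega\xi}{\omega^2+\xi^2}\,\varrho(\d\xi)
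&\le4\int\frac{\omega\xi}{(2\omega+\xi)(\omega+\xi)}\,\varrho(\d\xi)\\
&=4\big(\ell\Phi^\eps_*(2\omega)-\ell\Phi^\eps_*(\omega)\big).
\end{align*}
Hence $P(\pm i\omega)\le Cy_\eps(1/\omega)$ by \eqref{eq:refbound}.

For $\kappa>0$, let $Y(s)=(s+\kappa)^a(1+(st_\sigma)^{-1})^{a+b_\eps}$. We have $|Y(s)|\ge\max(\kappa,|s|)^a$ and $|Y(s)|\ge cy_\eps(1/|s|)$. Thus $\Theta/Y$ is bounded on $\cbb_+$, and its norm has upper limit at most $C$ at every nonzero point of $i\rbb$, with $C$ independent of $\kappa$. By the Phragm\'en--Lindel\"of principle, $|\Theta|\le C|Y|$. Now let $\kappa\downarrow0$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $k=Ms+k_0$, where $M\ge0$ and $k_0$ is a bounded, possibly complex, bare kernel. The following hold with constants that depend on $k$ only through $\nu_0$ and upper bounds for $|M|$ and $\|k_0\|_0$.
\begin{enumerate}[(a)]
\item On $\cbb_+$, $\ |s|\,|\Re\wh\Phi_k^\eps|\le CP$ and $|\ell\Phi^\eps_k-\ell\Phi^\eps_*|\le Cy_\eps(1/|s|)$.
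\item For small $s>0$, $\ \Re\ell\Phi_k^0(s)-f\ge cs^aI$.
\item If $(sk_0)'$ is bounded, then $|s(\ell\Phi_k^\eps)'(s)|\le Cy_\eps(1/|s|)$ on $\cbb_+$. Here $C$ also depends on this bound.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix $\delta>0$ with $\delta|M|\le\delta_0$, and let $k_1=k_0+Ms/(1+\delta s)$. This is a bounded bare kernel, and the real part is bounded below along the segment from $k_*$ to $k_1$. Finitely many applications of Lemma~\ref{lem:harnack} give
\[
|\wh\Phi_{k_1}-\wh\Phi_*|\le C|\Re\wh\Phi_*|,\qquad\Re\wh\Phi_{k_1}\ge c\Re\wh\Phi_*.
\]
Since $k=k_1+s^2\delta M/(1+\delta s)$, Lemma~\ref{lem:mass} then yields
\begin{equation}\label{eq:compare}
|\wh\Phi_k-\wh\Phi_*|\le C\big(|\Re\wh\Phi_*|+|1+s|^{-1}\big),\qquad\Re\wh\Phi_k\ge c\Re\wh\Phi_*-CI.
\end{equation}
As $|s|/|1+s|\le|s|^a$, both claims follow from the first inequality and Lemma~\ref{lem:envelope}.

(b) Let $\eps=0$, and let $\mu_k$ and $\mu_*$ be the spectral measures. By (a), both have the atom $f$ at the origin. By \eqref{eq:compare}, $\mu_k(\d\omega)+CI\,\d\omega\ge c\mu_*(\d\omega)$. Integrating $s^2/(s^2+\omega^2)$ over $\omega\ne0$, we get
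\[
\Re\ell\Phi_k^0(s)-f+C\pi sI\ge c\,(\ell\Phi_*^0(s)-f).
\]
By \eqref{law:crit} for $k_*$, the right-hand side is $c\,\Gamma(1-a)\,h\,s^a+o(s^a)$. Since $h>0$ and $a<1$, the claim follows.

(c) For $\rho>1$, write $\rho k(\rho s)-k(s)=q_0+s^2q_1$, where
\[
q_0=\rho k_0(\rho s)-k_0(s)+\frac{(\rho^2-1)Ms}{1+s},\qquad q_1=\frac{(\rho^2-1)M}{1+s}.
\]
Both are $O(\rho-1)$ uniformly on $\cbb_+$. By Proposition~\ref{prop:exist}(c), Lemma~\ref{lem:mass} and part (a), we have $|\ell\Phi_k(\rho s)-\ell\Phi_k(s)|\le C(\rho-1)P(s)$ for $\rho$ near one. Divide by $\rho-1$, let $\rho\downarrow1$, and apply Lemma~\ref{lem:envelope}.
\end{proof}

\subsection{Continuation in the bare kernel}

\begin{proposition}\label{prop:continue}
Let $k=Ms+\nu+\wh K$ be independent of $\eps$ and satisfy Assumption~\ref{a:micro}. There is $t_0\in(0,\infty)$ such that
\begin{equation}\label{eq:universal}
\ell\Phi_k^\eps(s)-\ell\Phi_*^\eps(t_0s)=o\big(y_\eps(1/s)\big)\qquad\text{as }\eps\to0\text{ and }s\downarrow0.
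\end{equation}
\end{proposition}
\begin{proof}
For relaxational $k$, this follows from Corollary~\ref{cor:uniform}, \eqref{eq:y} and dominated convergence. Observe also that, for any $k$, the case $\eps=0$ of \eqref{eq:universal} identifies $t_0$:
\begin{equation}\label{eq:t0}
t_0^a=\lim_{s\downarrow0}\chi_k(s),\qquad\chi_k(s):=\frac{\tr\big(\hat e\,\Xi^{-1}(\ell\Phi_k^0(s)-f)\,\Xi^{-1}\big)}{\Gamma(1-a)\,s^a}.
\end{equation}

\emph{Step 1: rational kernels.} Let $k$ be as in \eqref{eq:rational}, and put
\[
k_z(s)=k(s)+z\sum_{j=1}^J\frac{I}{s+\xi_j}.
\]
Choose $z_0\ge0$ with $c_j+z_0I\ge0$ for all $j$. Then $k_z$ is relaxational for $z\in[z_0,z_0+1]$. For real $z\ge0$ we have $\Re k_z\ge\nu_0I$. Hence, on a thin connected complex neighborhood $\Omega$ of $[0,z_0+1]$, the kernels $k_z$ are uniformly bounded and satisfy $\Re k_z\ge\nu_0I/2$.

For small $s$, the functions $z\mapsto\chi_{k_z}(s)$ are holomorphic on $\Omega$ by Proposition~\ref{prop:exist}(a). They are uniformly bounded by Lemma~\ref{lem:compare}(a) and \eqref{eq:refbound}. As $s\downarrow0$, they converge on $[z_0,z_0+1]$. By Vitali's theorem they converge on $\Omega$ to a holomorphic function $\chi(z)$. For real $z$, this function is real, and it is positive by Lemma~\ref{lem:compare}(b). After shrinking $\Omega$, the function $t_0(z)=\chi(z)^{1/a}$ is holomorphic and takes values in a compact subset of $\{t\ne0:|\arg t|\le\pi/4\}$.

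Now take any sequences $\eps_j\to0$ and $s_j\downarrow0$. The functions
\[
z\mapsto\frac{\ell\Phi_{k_z}^{\eps_j}(s_j)-\ell\Phi_*^{\eps_j}(t_0(z)s_j)}{y_{\eps_j}(1/s_j)}
\]
are holomorphic and uniformly bounded on $\Omega$, again by Lemma~\ref{lem:compare}(a) and \eqref{eq:refbound}. They tend to zero on $[z_0,z_0+1]$. By Vitali's theorem they tend to zero at $z=0$, which is \eqref{eq:universal}.

\emph{Step 2: mass and regular memory.} Linear combinations of the functions $e^{-jt}$, $j\ge1$, are dense in $L^1(0,\infty)$. For small $\delta>0$, choose such a combination $K_\delta$, with real symmetric coefficients, so that $\int_0^\infty|K-K_\delta|\le\delta$. Put
\[
k_\delta(s)=\frac{Ms}{1+\delta s}+\nu+\wh K_\delta(s)=k(s)+\big(\wh K_\delta-\wh K\big)(s)-s^2\frac{\delta M}{1+\delta s}.
\]
This kernel is rational, and $\Re k_\delta\ge\nu_0I/2$. Let $t_\delta$ be its time constant from Step 1. By Lemma~\ref{lem:mass} and Lemma~\ref{lem:compare}(a), both with base kernel $k$,
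\[
|\ell\Phi^\eps_{k_\delta}-\ell\Phi^\eps_k|\le C\delta P+C\min(\delta|s|,1)\le C\delta^aP,
\]
where $C$ does not depend on $\delta$. Lemma~\ref{lem:envelope} turns this into
\begin{equation}\label{eq:approx}
|\ell\Phi^\eps_{k_\delta}(s)-\ell\Phi^\eps_k(s)|\le C\delta^a\,y_\eps(1/|s|).
\end{equation}
Taking $\eps=0$ and using \eqref{eq:t0}, we see that $\lim_{\delta\to0}t_\delta^a$ and $\lim_{s\downarrow0}\chi_k(s)$ exist and are equal. Their common value $t_0^a$ is positive by Lemma~\ref{lem:compare}(b). Finally, Lemma~\ref{lem:compare}(c) for $k_*$ gives
\[
|\ell\Phi_*^\eps(t_\delta s)-\ell\Phi_*^\eps(t_0s)|\le C|t_\delta-t_0|\,y_\eps(1/s).
\]
The upper limit of the left-hand side of \eqref{eq:universal}, in norm and divided by $y_\eps(1/s)$, is therefore at most $C(\delta^a+|t_\delta-t_0|)$. Let $\delta\to0$.
\end{proof}

\subsection{Return to the time domain}

Convergence of transforms does not by itself exclude oscillations in time. The derivative bound in Lemma~\ref{lem:compare}(c) supplies the Tauberian condition that we need.

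\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k^\eps$ be the bare kernel of \eqref{eq:mct}, and let $t_0$ be the constant that Proposition~\ref{prop:continue} assigns to $k^0$. By (III), $k^\eps-k^0=q_0+s^2q_1$, where $q_1=(M^\eps-M^0)/(1+s)$ and $\|q_0\|_0+\|q_1\|_0\to0$. Lemmas~\ref{lem:mass}, \ref{lem:compare}(a) and \ref{lem:envelope} show that \eqref{eq:universal} remains true with $k^\eps$ in place of $k$. Moreover, $(s\wh K)'$ is the transform of $-tK'(t)$ and is bounded by (I). Thus Lemma~\ref{lem:compare}(c) applies uniformly in $\eps$.

Take any sequences $\eps_j\to0$ and $t_j\to\infty$, and define
\[
\Delta_j(r)=\frac{\Phi^{\eps_j}(t_0t_jr)-\Phi_*^{\eps_j}(t_jr)}{y_{\eps_j}(t_j)},\qquad\Theta_j=\ell\Delta_j.
\]
By Lemma~\ref{lem:compare}(a), (c) and \eqref{eq:y},
\[
|\Theta_j(s)|+|s\Theta_j'(s)|\le C\max\big(|s|^a,|s|^{-b_{\eps_j}}\big)\quad\text{on }\cbb_+.
\]
By \eqref{eq:universal}, $\Theta_j\to0$ on the positive axis. Vitali's theorem shows that $\Theta_j$ and $\Theta_j'$ tend to zero throughout $\cbb_+$.

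The transform of $r\Delta_j(r)$ is $(\Theta_j-s\Theta_j')/s^2$. On the line $\Re s=1$ it is bounded by $C|s|^{a-2}$, which is integrable. Fourier inversion and dominated convergence give
\[
\Delta_j(1)=\frac1{2\pi i}\int_{\Re s=1}\frac{\Theta_j(s)-s\Theta_j'(s)}{s^2}\,e^s\,\d s\longrightarrow0.
\]
Since the sequences were arbitrary, we have proved that
\begin{equation}\label{eq:final}
\Phi^\eps(t_0t)=\Phi_*^\eps(t)+o\big(y_\eps(t)\big)\qquad\text{as }\eps\to0\text{ and }t\to\infty.
\end{equation}
Now $y_0(t)=t^{-a}$. Locally uniformly in $r$, we have $y_\eps(t_\sigma r)=O(|\sigma|^{1/2})$ and, for $\sigma<0$, $y_\eps(\tau_\sigma r)=O(1)$. Hence \eqref{law:crit}--\eqref{law:alpha} follow from \eqref{eq:final} and Proposition~\ref{prop:relax} applied to $k_*$.
\end{proof}

\begin{rem}
The critical law also holds pointwise for the spectral density. By Lemma~\ref{lem:compare}(c), the functions $z\mapsto\omega^{-a}(\ell\Phi^0(\omega z)-f)$ are uniformly Lipschitz on $\{\Re z>0,\ 1/2\le|z|\le2\}$. By \eqref{law:crit}, they converge there to $\Gamma(1-a)(t_0z)^ah$ as $\omega\downarrow0$. The convergence therefore extends to $z=i$, and
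\[
\lim_{\omega\downarrow0}\omega^{1-a}\Re\wh{\Phi^0}(i\omega)=\Gamma(1-a)\sin(\pi a/2)\,t_0^a\,h.
\]
This is the low-frequency behavior that the Abelian theorem of \cite{MN} derives from a prescribed tail $t^{-a}$. In \eqref{eq:mct}, the tail and its exponent are selected by the equation itself.
\end{rem}

\end{document}
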